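\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand\defn[1]{{\bf #1}}
\newcommand\sh{\mathrm{sh}}
\newcommand\CC{{\mathbb C}}
\newcommand\Aff{{\mathbb A}}
\newcommand\Gr[2]{Gr_{#1}(\Aff^{#2})}
\newcommand\Grkn{\Gr{k}{n}}
\newcommand\calI{{\mathcal I}}
\newcommand\drop{\mathrm{drop}}
\newcommand\code{\mathrm{code}}

\begin{document}

\title[Universality of shifting]{Shifting of positroid varieties is universal for Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Knutson computed the class of an interval positroid variety by running
  Vakil's sequence of shifts. This yields a counting rule because each
  shift is reduced, and its components are again interval positroid varieties.

  We show that for general positroid varieties, the multiplicities in the
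  same process contain all the Schubert calculus of type $A$ flag manifolds.
  Every nonzero structure constant of $H^*(Fl_m)$ is the multiplicity of an
  explicit chain of components, starting from a positroid variety on $O(m^2)$
  columns. Every nonzero Littlewood-Richardson coefficient is the
  multiplicity of one component of one shift.

  It follows that the largest multiplicity occurring on $n$ columns is
  $2^{\Theta(n^2)}$, and that the components need be neither normal nor
  Cohen-Macaulay. No fixed reordering of the columns keeps the
  multiplicities bounded.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize \tableofcontents}

\section{Introduction, and statement of results}

\subsection{Shifts and their branches}

We work over $\CC$, and varieties are reduced and irreducible. Regard a
point of $\Grkn$ as a list of \defn{columns} $v_1,\ldots,v_n$ spanning a
$k$-dimensional space, up to isomorphism. For a subvariety
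$X\subseteq\Grkn$, the \defn{shift} $\sh_{i\to j}X$ is the flat limit, as
$t\to\infty$, of the image of $X$ under $v_j\mapsto v_j+tv_i$. The
\defn{Vakil sequence} \cite{Vakil,Knutson} lists the shifts in the order
$$ (n-1\to n);\quad (n-2\to n),\ (n-2\to n-1);\quad\ldots;\quad
   (1\to n),\ \ldots,\ (1\to 2). $$
The shifts out of a given column make up the \defn{stage} of that column.

A \defn{branch} of $X$ is a sequence of varieties $X=X_0,X_1,\ldots,X_r$
in which $X_p$ is an irreducible component of the scheme obtained from
$X_{p-1}$ by the $p$th shift. Each step has a multiplicity, the length of
that scheme at the generic point of $X_p$. The \defn{multiplicity of the
branch} is the product of these. Since shifting preserves homology classes,
for any fixed $r$ we have
\begin{equation}\label{eq:branches}
  [X]\ =\ \sum_{\text{branches }X_0,\ldots,X_r}(\text{multiplicity})\cdot[X_r].
\end{equation}
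If $X$ is invariant under the diagonal torus $T$, and $r=\binom n2$, this
is the expansion of $[X]$ in Schubert classes.

The \defn{positroid varieties} of \cite{KLS} are the irreducible components
of the loci defined by bounding the ranks of cyclic intervals of columns.
For the {\em interval} positroid varieties, Knutson proved that every branch
has multiplicity $1$ and consists of interval positroid varieties
\cite[theorems 1.3 and 1.4]{Knutson}. His pipe dreams are the records of
these branches, and generalize the geometric Littlewood-Richardson rule of
\cite{Vakil}. It is natural to want the same for all positroid varieties,
because their Schubert coefficients are those of the ``Schubert times
Schur'' problem. So we ask:
\begin{quotation}
  Which multiplicities, and which varieties, turn up in the branches of an
  arbitrary positroid variety?
\end{quotation}

\subsection{Every Schubert problem occurs}

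Let $m\geq2$, and let $Fl_m$ be the variety of complete flags in $\CC^m$.
For $u\in S_m$ and $F\in Fl_m$, the Schubert variety $\Omega_u(F)$ is the
closure of the set of flags $G$ for which some basis $f_1,\ldots,f_m$ has
\begin{equation}\label{eq:position}
  F_c=\langle f_1,\ldots,f_c\rangle,\qquad
  G_j=\langle f_{u(1)},\ldots,f_{u(j)}\rangle\qquad\text{for all }c,j.
\end{equation}
A list $u_1,\ldots,u_d\in S_m$ has an irreducible incidence variety
$$ \calI:=\{(G,F^1,\ldots,F^d)\ :\ G\in\Omega_{u_g}(F^g)\text{ for all }g\}. $$
Let $Z\subseteq(Fl_m)^d$ be its image on forgetting $G$, and let
$\widetilde Z$ be the preimage of $Z$ in $(GL_m)^d$. Call the list a
\defn{finite problem of degree $\delta$} if $\calI\to Z$ is generically
finite, of degree $\delta$. We allow $Z\neq(Fl_m)^d$.

For a finite problem and $0\leq j<m$, let $\delta_j$ be the degree onto its
image of the map on $\calI$ that forgets only $G_1,\ldots,G_j$. Thus
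$\delta_0=1$ and $\delta_{m-1}=\delta$. Finally, put
$$ \drop(u):=\sum_{j<m}\max\big(0,\ u(j)-u(j+1)\big). $$

\begin{Theorem}\label{thm:main}
  Given a finite problem $u_1,\ldots,u_d$ of degree $\delta$, there is a
  positroid variety $\Pi\subseteq\Grkn$, with
  $$ n\ \leq\ (2d+13)\,m+2\sum_{g=1}^d\drop(u_g), $$
  and a branch of $\Pi$, such that:
  \begin{enumerate}
  \item There are $m-1$ steps whose multiplicities are
    $\delta_1/\delta_0,\ \ldots,\ \delta_{m-1}/\delta_{m-2}$, and all other
    steps have multiplicity $1$. So the branch has multiplicity $\delta$.
  \item The last variety in the branch has an open subset isomorphic to
    $\widetilde Z\times GL_m\times\Aff^N$, for some $N$.
  \end{enumerate}
\end{Theorem}

Both $\Pi$ and the branch are explicit. When the codimensions of the
$\Omega_{u_g}$ add up to $\binom m2$ and their intersection number is
nonzero, Kleiman's theorem \cite{Kleiman} shows that the problem is finite,
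with that number as its degree. Taking $d=3$ gives the following.

\begin{Theorem}\label{thm:universal}
  Every nonzero Schubert structure constant of $H^*(Fl_m)$ is the
  multiplicity of a branch of a positroid variety on $O(m^2)$ columns.
\end{Theorem}

So a description of the individual terms of (\ref{eq:branches}), for
positroid varieties in Grassmannians, would already include a rule for
multiplying two arbitrary Schubert polynomials.

\subsection{Large multiplicities, and bad components}

For Grassmannian problems the whole multiplicity appears in one step, and
the number of columns is only linear in $m$. This gives the exact order of
growth of the logarithm of the largest multiplicity.

\begin{Theorem}\label{thm:size}
  \begin{enumerate}
  \item Every nonzero Littlewood-Richardson coefficient of $\Gr pm$ is the
    multiplicity of a single step, in a branch of a positroid variety on at
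    most $35m$ columns. All earlier steps have multiplicity $1$.
  \item Let $\mu(n)$ be the largest multiplicity of a step in a branch of a
    positroid variety on $n$ columns. There is a constant $\gamma>0$ such
    that for all large $n$,
    $$ 2^{\gamma n^2}\ \leq\ \mu(n)\ \leq\ 2^{n^2}. $$
  \end{enumerate}
\end{Theorem}

The $K$-theoretic part of \cite{Knutson} also uses that the varieties met
along the way have rational singularities. This fails too.

\begin{Theorem}\label{thm:singular}
  Some branch of a positroid variety contains a variety that is neither
  normal nor Cohen-Macaulay.
\end{Theorem}

One might hope to do better by running the Vakil sequence in an order of
the columns unrelated to their cyclic order.

\begin{Theorem}\label{thm:order}
  Fix a finite problem, and let $n$ be as in theorem \ref{thm:main}. Let
  $\prec$ be any total order on $\{1,\ldots,n'\}$, where $n'>(n-1)^2$. Then
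  some positroid variety on $n'$ columns has a branch, for the Vakil sequence
  taken with respect to $\prec$, satisfying (1) and (2) of theorem
  \ref{thm:main}.
\end{Theorem}

\subsection{Related work, and what is not proved}

Geometric shifts are due to Vakil \cite{Vakil}; we use the formalism of
\cite{Knutson}. Ford \cite{Ford} also studies shifts of positroid
varieties, and notes that a shift can leave the class of varieties defined
by interval rank conditions. Our $\Pi$ is a direct sum along a noncrossing
partition, as in \cite{ARW}. The idea of exhibiting bad behavior by encoding
a general problem inside a special one is in the spirit of Vakil's Murphy's
law \cite{Murphy}, though we use no results from there.

By other methods, Yu \cite{Yu} treats Schubert times two-row Schur.
Spink-Tewari \cite{ST} and Lam \cite{Lam} give nonnegative formul\ae\ for
all structure constants of $H^*(Fl_m)$, and Hodges-Yin \cite{HY} prove that
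these are in $\#\mathrm P$. Our proofs are independent of these papers.

Our results are obstructions: we do not give a positive rule for the
$K_T$-class of a general positroid variety. Nor do we exclude degenerations
chosen to suit the variety. Indeed, the class of our $\Pi$ can be computed by
handling its summands separately.

\subsection{Outline of the paper}

In \S\ref{sec:Pi} we construct $\Pi$. In \S\ref{sec:linear} we compute the
shift of a family of linear spaces, which is the source of all our
multiplicities. In \S\ref{sec:main} we follow the branch and prove theorem
\ref{thm:main}. At first, the rightmost columns determine a flag $G$. The
next stages put $d$ flags of unshifted columns into the required positions
relative to $G$. The last stages erase $G$, and the $\delta$ possibilities
for it collapse onto one component. In \S\ref{sec:consequences} we deduce
theorems \ref{thm:size}, \ref{thm:singular} and \ref{thm:order}.

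\section{The positroid variety of a Schubert problem}\label{sec:Pi}

Fix a finite problem $u_1,\ldots,u_d$. Append the longest permutation
$u_{d+1}$, which imposes no condition on $G$. Write
$\code_j(u):=\#\{j'>j:u(j')<u(j)\}$. Put $K_m:=4$, and for $1\leq j<m$ put
\begin{align*}
  K_j&:=4+\sum_{g=1}^{d+1}\max\big(0,\ u_g(j)-u_g(j+1)\big),\\
  K'_j&:=K_j-\sum_{g=1}^{d+1}\big(\code_j(u_g)-\code_{j+1}(u_g)\big).
\end{align*}
If $u(j)<u(j+1)$ then $\code_j(u)\leq\code_{j+1}(u)$. Otherwise
$\code_j(u)-\code_{j+1}(u)$ counts the $j'>j$ with $u(j+1)\leq u(j')<u(j)$.
Hence $K'_j\geq4$. The second sum telescopes in $j$, so
$\sum_{j<m}K'_j\leq\sum_{j<m}K_j$.

Let $h_0(1)\leq\cdots\leq h_0(s)$ be the list containing each $j\in[1,m]$
exactly $K_j$ times. Let $h'(1)\leq\cdots\leq h'(L)$ be the list containing
each $j\in[1,m-1]$ exactly $K'_j$ times. Set $M:=(d+1)m$ and $k:=m+M$, and
name the columns, from left to right,
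$$ e_1,\ldots,e_m,\quad x_1,\ldots,x_M,\quad z_L,\ldots,z_1,\quad
   y_M,\ldots,y_1,\quad b_1,\ldots,b_s. $$
We have $L\leq s\leq5m+\sum_{g\leq d}\drop(u_g)$. So $n=m+2M+L+s$ obeys the
bound in theorem \ref{thm:main}.

Cut $\{1,\ldots,M\}$ into $d+1$ consecutive \defn{groups} of size $m$. We
use the following spans of columns:
\begin{itemize}
\item $W:=\langle e_1,\ldots,e_m\rangle$, which we identify with $\CC^m$;
\item $E_a:=\langle x_p,\ldots,x_a\rangle$ and
  $E_a^-:=\langle x_p,\ldots,x_{a-1}\rangle$, where $p$ is the first index
  in the group of $a$;
\item $H_l$, the span of the last $m-h'(l)$ of the $x$s.
\end{itemize}
Define $\Pi$ to be the closure of the locus where the $e$s and $x$s form a
basis, and
\begin{equation}\label{eq:Pi}
  y_a\in E_a,\qquad z_l\in H_l,\qquad b_i\in G_{h_0(i)}
\end{equation}
for all $a,l,i$ and some complete flag $G$ in $W$. This locus is the image of
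a vector bundle over $Fl_m$, so $\Pi$ is irreducible.

\begin{Proposition}
  $\Pi$ is a positroid variety.
\end{Proposition}

\begin{proof}
  Consider these rank bounds, each on a cyclic interval of columns:
  \begin{itemize}
  \item rank $\leq m+a$ on
    $y_a,\ldots,y_1,b_1,\ldots,b_s,e_1,\ldots,e_m,x_1,\ldots,x_a$, for
    $0\leq a\leq M$;
  \item rank $\leq M-p+1$ on the interval from $x_p$ to $y_p$, for each $p$
    that begins a group;
  \item rank $\leq m-h'(l)$ on the last $m-h'(l)$ of the $x$s together with
    $z_L,\ldots,z_l$;
  \item rank $\leq h_0(i)$ on $b_1,\ldots,b_i$.
  \end{itemize}
  Restrict to the open set where the $e$s and $x$s form a basis. There the
  first two families say that $b_i\in W$ and $y_a\in E_a$, and the third that
  $z_l\in H_l$. Given these, the fourth says that a flag $G$ as in
  (\ref{eq:Pi}) exists. So $\Pi$ is an irreducible component of the locus
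  defined by these bounds. That locus is an intersection of cyclically
  rotated Schubert varieties, hence a union of positroid varieties
  \cite{KLS}.
\end{proof}

\section{Shifting a family of linear spaces}\label{sec:linear}

Let $t\in\CC$ act on $W\times W$ by $t\cdot(y,b)=(y,b+ty)$. For subspaces
$A,P\subseteq W$,
\begin{equation}\label{eq:linear}
  \lim_{t\to\infty}\ t\cdot(A\oplus P)\ =\ (A\cap P)\oplus(A+P).
\end{equation}
Indeed, $(A\cap P)\oplus P$ is invariant. For $y$ in a complement to
$A\cap P$ in $A$, the subspace $t\cdot(A\oplus P)$ contains $(y/t,y)$, which
tends to $(0,y)$.

The limit has forgotten how $A$ and $P$ sit between their intersection and
their sum. Several subspaces can therefore have the same limit.

\begin{Lemma}\label{lem:linear}
  Let $\beta:B\to S$ be a morphism of varieties, generically finite onto its
  image. Let $A,P$ be subbundles of $B\times W$, with $A\cap P$ of constant
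  rank. Let $X,X'\subseteq S\times W\times W$ be the closures of the images
  of the total spaces of
  $$ A\oplus P\qquad\text{and}\qquad(A\cap P)\oplus(A+P), $$
  and let $\epsilon,\epsilon'$ be the degrees of these total spaces over
  $X,X'$. Then $X'$ is a component of $\lim_{t\to\infty}t\cdot X$, of
  multiplicity $\epsilon'/\epsilon$.
\end{Lemma}

\begin{proof}
  We may replace $S$ by the closure of $\beta(B)$. Since $X'$ dominates $S$,
  the multiplicity along $X'$ can be computed in the generic fiber over $S$.
  In characteristic zero it is unchanged by passing to the geometric generic
  fiber. There $B$ becomes a finite reduced set, and as cycles
  $$ \epsilon\,[X]=\sum_{p\in B}[A_p\oplus P_p],\qquad
     \epsilon'\,[X']=\sum_{p\in B}[(A_p\cap P_p)\oplus(A_p+P_p)]. $$
  Taking the limit cycle is additive \cite[\S11.1]{Fulton}. By
  (\ref{eq:linear}), $\epsilon\,[\lim t\cdot X]=\epsilon'\,[X']$ in this fiber.
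\end{proof}

The limit may have other components, over proper closed subsets of $S$. Our
branch will not use them, so we can always shrink $B$ to make ranks constant.

\section{The main theorem: following one branch}\label{sec:main}

\subsection{Recipes}\label{ssec:recipes}

Adding a multiple of $b_i$ to a later $b$ preserves (\ref{eq:Pi}), so the
stages of the $b$s leave $\Pi$ unchanged. Next come the stages of
$y_1,\ldots,y_M$, and then those of $z_1,\ldots,z_L$. Our branch stops there.

During a stage, call its column \defn{active}, and call the $y$s and $z$s to
its left \defn{waiting}. Each $y$-stage will make one more column at the
right end independent of all the others; such columns are \defn{spent}. The
remaining columns whose stages are over are the \defn{marks}. After each
stage we rename the marks $b_1,b_2,\ldots$ from left to right, and $s$
denotes their current number.

If $a$ is the $c$th index in the $g$th group, put $\iota(a):=u_g^{-1}(c)$.
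For $0\leq a\leq M$ and a weakly increasing list $h$ with entries in $[0,m]$,
let $Y_a(h)$ be the closure of the set of points produced by the following
\defn{recipe}.
\begin{enumerate}
\item The $e$s, the last $a$ columns (which are the spent ones), and
  $x_{a+1},\ldots,x_M$ form a basis.
\item Choose a general flag $G$ in $W$. For $a'=1,\ldots,a$ in turn, choose
  $x_{a'}$ general in $E_{a'}^-+G_{\iota(a')}$.
\item Choose each waiting column general in its space $E_{a'}$ or $H_l$.
\item Choose each mark $b_i$ general in $G_{h(i)}$.
\end{enumerate}
This describes a variety between two stages; the length of $h$ records how
many $z$-stages are over. Note that $\Pi=Y_0(h_0)$. In the middle of a stage
we use the same recipe, with an instruction for the active column as well.

The choices in a recipe form an irreducible variety, which maps to the
Grassmannian by forgetting $G$. The \defn{degree} of the recipe is the degree
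of this map onto its image.

\begin{Lemma}\label{lem:xs}
  Suppose $x_a$ has been chosen as in (2), where $a$ is the $c$th index in
  the $g$th group. Write $u=u_g$. Then $G_{\iota(a)}\not\subseteq E_a^-$, and
  $$ E_a\cap G_j\not\subseteq G_{j-1}\quad\iff\quad u(j)\leq c. $$
  Once all the $x$s are chosen, let $F^g$ be the flag spanned by the $g$th
  group. Then $(G,F^1,\ldots,F^d)$ is general in $\calI$, the first $d$ groups
  are general bases adapted to their flags, and the last group is a general
  basis of $W$, independent of the rest.
\end{Lemma}

\begin{proof}
  Choose $f_c$ general in $G_{u^{-1}(c)}$, for each $c$. Then
  $f_{u(1)},\ldots,f_{u(m)}$ is a general basis adapted to $G$. Instruction
  (2) amounts to taking the $c$th vector of the group to be $f_c$ plus a
  general combination of $f_1,\ldots,f_{c-1}$. So (\ref{eq:position}) holds,
  with $E_a=F^g_c$, and the group is a general basis whose flag has this
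  position relative to $G$. Every claim follows.
\end{proof}

We will compute in the following coordinates. Work in the open set where the
columns in (1) form a basis and the $x$s of each group are independent.
Within it, consider the closed subvariety where $x_1,\ldots,x_a$, the marks,
and the active column lie in $W$, and the waiting columns lie in their
prescribed spans. Record each waiting column by its coefficients in the $x$s
of its group.

When the active column $y$ is shifted into a mark $b$, this subvariety becomes
an invariant open subset of some $S\times W\times W$, with the action of
\S\ref{sec:linear}. Here $S$ carries all the coordinates other than $y$ and
$b$. In applying lemma \ref{lem:linear}, $B$ will be the variety of all
choices other than $y$ and $b$. Then $\epsilon$ and $\epsilon'$ are the degrees
of the recipes before and after the shift.

\subsection{Attaching the flags}

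\begin{Proposition}\label{prop:attach}
  Let $a$ be the $c$th index in the $g$th group, and write $u=u_g$. Suppose
  each of $1,\ldots,m$ occurs at least four times in $h$. Obtain $h^+$ from
  $h$ by lowering the first occurrence of $j$ to $j-1$, for each $j$ with
  $$ 1\leq j<u^{-1}(c)\qquad\text{and}\qquad u(j)>c. $$
  Then a branch that has reached $Y_{a-1}(h)$ can be continued through the
  stage of $y_a$ to $Y_a(h^+)$, by steps of multiplicity $1$.
\end{Proposition}

\begin{proof}
  Write $y=y_a$ and $P_i=G_{h(i)}$, with $P_0=0$. Choose $r$ with
  $h(r)=\iota(a)$. The stage has four parts.

  \smallskip\noindent\emph{Shifting into the spent columns.}
  A spent column is independent of all the others. So adding $ty$ to it is
  the effect of a linear automorphism fixing every other column, and these
  shifts do nothing.

  \smallskip\noindent\emph{Shifting into $b_s$.}
  On a dense open set we can use $y$ as a basis vector in place of $x_a$.
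  Then $x_a$ is a general vector of $E_a^-+\langle y\rangle$. Record it by its
  coefficients in $y$ and the earlier $x$s of its group.

  Since $h(s)=m$, the column $b_s$ is a general vector $w\in W$, chosen
  independently of everything else. After applying $t$, this column is
  $b_s=w+ty$. Now use it as a basis vector in place of $y$. In the new chart,
  $$ y\ =\ t^{-1}b_s+w',\qquad\text{where $w'=-w/t$ is general in $W$,} $$
  and the other coordinates are unchanged. Restrict to the open set where
  $y\notin E_a^-$ and the $x$s of each group are independent. There the
  family is an open subset of a product family over the line with coordinate
  $t^{-1}$, including at $t^{-1}=0$. The fiber at $0$ is nonempty, because
  $E_a^-\neq W$.

  This gives a component of multiplicity $1$. On it $b_s$ is spent, $y$ is
  general in $P_s=W$, and $x_a$ is general in $E_a^-+\langle y\rangle$.

  \smallskip\noindent\emph{Shifting into $b_i$, for $i=s-1,\ldots,r$.}
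  Stay in the open set $y\notin E_a^-$, and keep recording $x_a$ by its
  coefficients, which these shifts do not change. Before the shift, $y$ is
  general in $P_{i+1}$ and $b_i$ is general in $P_i$. Apply lemma
  \ref{lem:linear} with $A=P_{i+1}$ and $P=P_i$. We get a component on which
  $$ y\in P_i,\qquad b_i\in P_{i+1} $$
  are general. It meets our open set, because
  $P_i\supseteq G_{\iota(a)}\not\subseteq E_a^-$.

  \smallskip\noindent\emph{Shifting into $b_i$, for $i=r-1,\ldots,1$.}
  At this point $(x_a,y)$ is general subject to
  $$ y\in P_r\setminus E_a^-,\qquad
     E_a^-+\langle x_a\rangle=E_a^-+\langle y\rangle. $$
  Equivalently, $x_a$ is general in $E_a^-+P_r$, as instruction (2) requires,
  and then $y$ is general in $E_a\cap P_r$. From here on we record $x_a$ as a
  vector in $W$. Apply lemma \ref{lem:linear} with $A=E_a\cap P_{i+1}$ and
  $P=P_i$. We get a component on which
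  $$ y\in E_a\cap P_i,\qquad b_i\in P_i+(E_a\cap P_{i+1}) $$
  are general.

  \smallskip
  When the stage is over, the marks are $y,b_1,\ldots,b_{s-1}$. The $i$th of
  them is general in
  $$ P_i^+:=\begin{cases}
       P_{i-1}+(E_a\cap P_i)&\text{if }i\leq r,\\
       P_i&\text{if }i>r.\end{cases} $$
  Consecutive $P_i$ differ in dimension by at most $1$. So by lemma
  \ref{lem:xs}, $P_i^+=G_{h^+(i)}$.

  It remains to check the finiteness hypothesis of lemma \ref{lem:linear},
  and the degrees. While we shift into $b_i$, the other marks are general in
  $P_1,\ldots,P_{i-1},P^+_{i+2},\ldots,P^+_s$. For each $j\geq1$, at least
  three indices $p$ have $P_p=P^+_p=G_j$, and one of these is neither $i$ nor
  $i+1$. So the other marks include a general vector of every $G_j$, and they
  determine $G$. Hence $\beta$ is birational onto its image, and
  $\epsilon=\epsilon'=1$.
\end{proof}

\subsection{Erasing the flag}

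Now let $a=M$. The $x$s alone determine $G$ up to $\delta$ choices, by lemma
\ref{lem:xs} and because the problem is finite. So the finiteness hypothesis
of lemma \ref{lem:linear} holds for all the remaining shifts.

\begin{Lemma}\label{lem:degree}
  Suppose that in a recipe with $a=M$, the nonzero spaces assigned to the
  marks are exactly $G_j,G_{j+1},\ldots,G_m$. Suppose that the space assigned
  to the active column, if there is one, is determined by these and the $x$s.
  Then the recipe has degree $\delta_{j-1}$.
\end{Lemma}

\begin{proof}
  Fix a general outcome of the recipe. Its preimages are those flags $G'$,
  among the $\delta$ allowed by the $x$s, whose subspaces contain the marks
  and the active column as prescribed. If $G'_p\neq G_p$, then a general
  vector of $G_p$ is not in $G'_p$. So $G'$ must agree with $G$ in dimensions
  $j,\ldots,m$. This is also sufficient, and there are $\delta_{j-1}$ such
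  flags.
\end{proof}

\begin{Proposition}\label{prop:erase}
  Suppose that a branch has reached $Y_M(h)$ just before the stage of $z_l$.
  Suppose that the least positive entry of $h$ is $j=h'(l)$, and that each of
  $j+1,\ldots,m$ occurs at least four times. Obtain $h^-$ from $h$ by deleting
  one $j$, and adding one $0$ and one $m$.

  Then the branch can be continued through this stage to $Y_M(h^-)$. Every
  step has multiplicity $1$, except that if $j$ occurred only once in $h$,
  then one step has multiplicity $\delta_j/\delta_{j-1}$.
\end{Proposition}

\begin{proof}
  As before, the shifts into spent columns do nothing. Write $z=z_l$, $H=H_l$
  and $P_i=G_{h(i)}$, with $P_{s+1}=W$. By lemma \ref{lem:xs}, $H$ is a
  complement to $G_j$ in $W$. Let $q$ be the last index with $h(q)=j$.

  For $i=s,\ldots,q$ in turn, apply lemma \ref{lem:linear} with
  $A=H\cap P_{i+1}$ and $P=P_i$. Since $H+P_i=W$, we get a component on which
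  $$ z\in H\cap P_i,\qquad b_i\in P_i+(H\cap P_{i+1})=P_{i+1} $$
  are general. After the step $i=q$ we have $z=0$, so the rest of the stage
  does nothing. The new list is
  $$ \big(0,\ h(1),\ldots,h(q-1),\ h(q+1),\ldots,h(s),\ m\big)\ =\ h^-. $$

  Each of $G_{j+1},\ldots,G_m$ is assigned to some mark throughout the stage.
  So is $G_j$, unless $b_q$ was its only mark, in which case it disappears at
  the step $i=q$. By lemma \ref{lem:degree}, the degree is $\delta_{j-1}$ as
  long as $G_j$ is present, and $\delta_j$ afterwards. Lemma \ref{lem:linear}
  gives the stated multiplicities.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of theorem \ref{thm:main}]
  Start from $\Pi=Y_0(h_0)$, and apply proposition \ref{prop:attach} for
  $a=1,\ldots,M$. We must check that each $j\in[1,m]$ always occurs at least
  four times. The entry $m$ is never lowered. For $j<m$, the number of $j$s
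  falls only when a $j$ is lowered and no $j+1$ is. At the $c$th index of the
  $g$th group, this requires
  $$ u_g(j+1)\ \leq\ c\ <\ u_g(j). $$
  So it happens at most $K_j-4$ times altogether, as needed.

  During the $g$th group, an entry $j$ is lowered once for each $c<u_g(j)$
  with $u_g^{-1}(c)>j$. That is $\code_j(u_g)$ times. So after the last
  $y$-stage, each $j\in[1,m-1]$ occurs exactly $K'_j$ times. In other words,
  the entries other than $0$ and $m$ form the list $h'$.

  We can therefore apply proposition \ref{prop:erase} for $l=1,\ldots,L$,
  deleting these entries in increasing order. For each $j<m$, deleting the
  last $j$ gives a step of multiplicity $\delta_j/\delta_{j-1}$. This proves
  (1).

  At the end no column is waiting, and each mark is either zero or general in
  $W$. By lemma \ref{lem:xs}, the $x$s form a general point of
  $\widetilde Z\times GL_m$. So the last variety meets the open set of
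  \S\ref{ssec:recipes} in $\widetilde Z\times GL_m\times\Aff^N$, where the
  last factor records the nonzero marks. This proves (2).
\end{proof}

\section{Multiplicities, singularities, and other orders}
\label{sec:consequences}

\subsection{Problems on Grassmannians}\label{ssec:grass}

Let $1\leq p<m$. The preimage in $Fl_m$ of a Schubert variety in $\Gr pm$ is
an $\Omega_u$ with $u$ decreasing on $[1,p]$ and on $[p+1,m]$. Such a $u$ has
$\drop(u)\leq2m$.

Let $u_*$ be the permutation $(m-p+1,\ldots,m,1,\ldots,m-p)$, which has
$\drop(u_*)<m$. The variety $\Omega_{u_*}(F)$ maps birationally onto $\Gr pm$.
The flag lying over a general $V$ has
$$ G_j=V\cap F_{m-p+j}\quad(j\leq p),\qquad G_j=V+F_{j-p}\quad(j\geq p). $$

\begin{Proposition}\label{prop:grass}
  Suppose $D$ Schubert classes on $\Gr pm$ have intersection number
  $\delta>0$. Then some positroid variety on at most $(6D+17)m$ columns has a
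  branch with one step of multiplicity $\delta$, and all other steps of
  multiplicity $1$.
\end{Proposition}

\begin{proof}
  Pull the conditions back to $Fl_m$ and append $u_*$. This is a finite
  problem of degree $\delta$. For a solution $V$, the hyperplane
  $G_{m-1}=V+F_{m-1-p}$ is general among those containing $V$, so it contains
  no other solution. Hence $\delta_{m-2}=1$. Apply theorem \ref{thm:main} with
  $d=D+1$. Its bound is at most $(2D+15)m+2(2D+1)m$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:size}]
  Part (1) is the case $D=3$ of proposition \ref{prop:grass}.

  For the upper bound in (2), equation (\ref{eq:branches}) shows that every
  multiplicity is at most some Schubert coefficient of the positroid variety.
  A positroid variety is the birational image of a Richardson variety in
  $Fl_n$ \cite{KLS}, so this coefficient is a structure constant $c_{uv}^w$
  with $u,v,w\in S_n$. Evaluating Schubert polynomials at
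  ${\bf1}=(1,1,\ldots)$ gives
  $$ c_{uv}^w\ \leq\ \mathfrak S_u({\bf1})\,\mathfrak S_v({\bf1})
     \ \leq\ 2^{n(n-1)}, $$
  since the pipe dreams counted by each factor are subsets of a staircase with
  $\binom n2$ boxes \cite{BB}.

  For the lower bound, let $\rho=(p-1,\ldots,1,0)$. The irreducible
  $GL_p$-module $V_\rho$ has dimension $2^{\binom p2}$. The highest weights in
  $V_\rho^{\otimes20}$ fit in a $p\times20p$ rectangle, so there are at most
  $\binom{21p}p\leq2^{6p}$ of them. Each of these modules has dimension at
  most $2^{6p^2}$, because each row of a semistandard tableau can be chosen in
  at most $\binom{21p}p$ ways. So one of them has multiplicity at least
  $$ 2^{10p(p-1)-6p-6p^2}\ =\ 2^{4p^2-16p}. $$
  This multiplicity is an intersection number of $21$ Schubert classes on
  $\Gr p{21p}$. By proposition \ref{prop:grass} it occurs in one step, on at
  most $3003p$ columns. Adding zero columns at the far left does not affect
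  the branch, so the bound holds for every $n\geq3003p$.
\end{proof}

\subsection{Six lines with a common transversal}

\begin{proof}[Proof of theorem \ref{thm:singular}]
  Take $m=4$ and $p=2$. Require the line $\mathbb PG_2\subset\mathbb P^3$ to
  meet six given lines, and append $u_*$. This problem is finite, since the
  first four lines are general and have just two transversals. Here $Z$, and
  hence $\widetilde Z$, is a bundle with smooth fibers over
  $$ Z_0:=\{(\ell_1,\ldots,\ell_6)\ :\ \text{some line meets all the }\ell_i\}. $$

  Choose $\ell_1,\ldots,\ell_4$ general, with skew transversals
  $\Lambda,\Lambda'$. Choose $\ell_5,\ell_6$ meeting both $\Lambda$ and
  $\Lambda'$. Near this point the two transversals are analytic functions of
  the first four lines, and
  $$ Z_0=\{\phi_5=\phi_6=0\}\ \cup\ \{\phi'_5=\phi'_6=0\}, $$
  where $\phi_i$ (resp.\ $\phi'_i$) vanishes when $\ell_i$ meets $\Lambda$
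  (resp.\ $\Lambda'$). The Schubert divisors of two skew lines meet
  transversally, so these four functions have independent differentials.

  Thus $Z_0$ is locally a smooth variety times the union of two planes in
  $\Aff^4$ meeting in a point. This is neither normal nor Cohen-Macaulay. Now
  apply theorem \ref{thm:main} (2).
\end{proof}

\subsection{Reordering the columns}

\begin{Lemma}\label{lem:zeros}
  Let $X\subseteq\Grkn$ be $T$-invariant, and obtain $\widehat X$ by inserting
  zero columns in arbitrary positions. Each branch of $X$ gives a branch of
  $\widehat X$ through isomorphic varieties, with the same multiplicities,
  apart from extra steps of multiplicity $1$.
\end{Lemma}

\begin{proof}
  All varieties in a branch of $X$ are $T$-invariant. Suppose $v_j=0$ on a
  $T$-invariant variety. After rescaling $v_i$, the family defining
  $\sh_{i\to j}$ replaces $(v_i,0)$ by $(v_i/t,v_i)$. This is a family of
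  embeddings that extends to $t=\infty$. So the shift just exchanges the two
  columns.

  Assume inductively that, among the columns whose stages are over, the
  inserted zeros lie to the left of the original columns. The stage of an
  inserted zero does nothing. An original column is first shifted into the
  original columns to its right, exactly as for $X$. It is then exchanged with
  the rightmost inserted zero to its right, if there is one, and the rest of
  its stage does nothing. The inductive assumption is preserved.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:order}]
  By the Erd\H os-Szekeres theorem, there are $n$ columns on which $\prec$
  agrees with the usual order or with its reverse. Place $\Pi$ on these
  columns in the order $\prec$, and make the others zero. Reversing the
  columns and inserting zero columns both preserve the class of positroid
  varieties, so the result is one. Apply lemma \ref{lem:zeros} and theorem
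  \ref{thm:main}.
\end{proof}

\begin{thebibliography}{ARW16}

\bibitem[ARW16]{ARW} {\sc Federico Ardila, Felipe Rinc\'on, Lauren Williams:}
  Positroids and non-crossing partitions.
  Trans. Amer. Math. Soc. 368 (2016), 337--363.

\bibitem[BB93]{BB} {\sc Nantel Bergeron, Sara Billey:}
  RC-graphs and Schubert polynomials.
  Experiment. Math. 2 (1993), 257--269.

\bibitem[Fo]{Ford} {\sc Nicolas Ford:}
  Geometric shifts and positroid varieties.
  \url{http://arxiv.org/abs/1508.01935}

\bibitem[Fu98]{Fulton} {\sc William Fulton:}
  Intersection theory, second edition. Springer, 1998.

\bibitem[HY]{HY} {\sc Reuven Hodges, Hanzhang Yin:}
  The weight of three flags, preprint.
  \url{http://arxiv.org/abs/2612.45309}

\bibitem[Kl74]{Kleiman} {\sc Steven Kleiman:}
  The transversality of a general translate.
  Compositio Math. 28 (1974), 287--297.

\bibitem[Kn]{Knutson} {\sc Allen Knutson:}
  Schubert calculus and shifting of interval positroid varieties, preprint.
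  \url{http://arxiv.org/abs/1408.1261}

\bibitem[KLS13]{KLS} {\sc Allen Knutson, Thomas Lam, David Speyer:}
  Positroid varieties: juggling and geometry.
  Compositio Math. 149 (2013), 1710--1752.
  \url{http://arxiv.org/abs/1111.3660}

\bibitem[La]{Lam} {\sc Thomas Lam:}
  A combinatorial rule for Schubert multiplication, preprint.
  \url{http://arxiv.org/abs/2612.22673}

\bibitem[ST]{ST} {\sc Hunter Spink, Vasu Tewari:}
  A nonnegative formula for Schubert structure constants, preprint.
  \url{http://arxiv.org/abs/2612.18835}

\bibitem[Va06a]{Vakil} {\sc Ravi Vakil:}
  A geometric Littlewood-Richardson rule.
  Annals of Math. 164 (2006), 371--422.
  \url{http://arxiv.org/abs/math/0302294}

\bibitem[Va06b]{Murphy} {\sc Ravi Vakil:}
  Murphy's law in algebraic geometry: badly-behaved deformation spaces.
  Invent. Math. 164 (2006), 569--590.

\bibitem[Yu]{Yu} {\sc Tianyi Yu:}
  Two-row Schur times Schubert via parallel classes of positroid varieties,
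  preprint.
  \url{http://arxiv.org/abs/2611.07351}

\end{thebibliography}
\end{document}
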